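\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\def\rank{\mathop{\rm rank}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Block decoupling by static state feedback is as hard as solving polynomial equations}
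\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of making a linear system block diagonal by a static, possibly nonregular, state feedback was posed by Wonham and Morse in 1970. It can be viewed as a row completion problem in which only part of the structure is prescribed. We prove that, over any infinite field, it is polynomial-time equivalent to the solvability of systems of polynomial equations, even if no block has more than two outputs. Over the reals it is therefore $\exists\RR$-complete, with or without internal stability. Moreover, solvability depends on the field, so no conditions on ranks, minimal indices or zero orders can characterize it. The block size two is optimal. For blocks of size one we obtain necessary and sufficient conditions of majorization type, which do not depend on the field and can be checked in polynomial time when the number of redundant inputs is fixed.
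\end{abstract}

{\bf AMS:} 15A83, 68Q17, 93B25, 93B52

\section{Introduction}\label{secintro}

A multivariable plant is easier to operate when its outputs fall into blocks, each steered by its own inputs. Morgan \cite{Mo64} asked when this can be achieved by static state feedback for blocks of one output. Wonham and Morse \cite{WoMo70} posed the question for arbitrary blocks, and it became known as the restricted decoupling problem (see \cite[Chapter 9]{Wo79}). The difficult case is that of nonregular feedback, which gives up some of the inputs. Such a feedback adds rows to the system pencil, and this links decoupling to matrix completion (see \cite{LoMoZaZa98}).

The case of regular feedback is well understood: see \cite{FaWo67} for blocks of size one and \cite{MoWo71, DeLaMa83, HaHe83} for arbitrary blocks. For nonregular feedback and blocks of size one, see \cite{DeLaMa85} for two outputs and \cite{DeLaMa88, HeLa93, ZaLaLo93} for other partial results. General solvability conditions, involving the existence of auxiliary lists of integers, have been proposed by Ku\v cera for blocks of size one \cite{Ku17}, for arbitrary blocks \cite{Ku19} and for decoupling with stability \cite{Ku21}. Other procedures for blocks of size one appear in \cite{Xi22, Va24}. We neither use nor examine those conditions. Our main theorem implies, however, that checking any necessary and sufficient condition for arbitrary blocks is as hard as deciding the solvability of polynomial equations over the ground field. We know of no published lower bound for the block problem, and of no earlier example in which its solvability depends on the field. The recent hardness results in \cite{AhChNaTa26, Li26, Lo26} concern a different question, stabilization by static output feedback.

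Our use of extremal choices for blocks of size one follows the work of Amparan, Baraga\~na, Marcaida and Roca \cite{AmBaMaRoII} on row completions of given degree with only part of the eigenstructure prescribed. There, a degree count determines the total degree left for the free invariants, and these are then chosen to be extremal for majorization. An example built on $s^2+1$ shows that free invariants of the required degree may exist over $\CC$ and not over $\RR$. Being block diagonal is not a property of the eigenstructure, so the theorems of \cite{AmBaMaRoII} do not apply to decoupling, but there is a resemblance. Here a degree count bounds the amount by which the structures at infinity of the blocks can grow. A block of size one can grow in only one direction, and extremal choices lead to inequalities between integers. A block of size two has a projective line of directions, and choosing these within the bound encodes arbitrary equations.

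The results are in Section \ref{secmain}. Theorem \ref{theouniv} and Corollary \ref{corcomplete} prove the equivalence with polynomial equations when only the block structure is prescribed. Theorem \ref{theointer} treats the prescription of the structure at infinity (the interactor). Theorem \ref{theoorders} and Corollary \ref{cormorgan} give the conditions and the algorithm for blocks of size one.

\section{Preliminaries}\label{secprel}

Throughout, $\FF$ is an infinite field, $t=1/s$, and $\cO\subset\FF(s)$ is the ring of proper rational functions. It is a discrete valuation ring with maximal ideal $t\cO$. The {\em order} $\ord f$ of a rational matrix $f$ is the largest integer $a$ such that $s^af$ is proper, with $\ord 0=\infty$. A square matrix is {\em biproper} if it is invertible over $\cO$. Spans and dimensions are taken over $\FF$ unless otherwise stated, and $\langle\,\cdot\,\rangle$ denotes the generated $\cO$-module. A {\em partition} is a nonincreasing sequence of nonnegative integers.

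A {\em system} $\Sigma=(A,B,C)$ has $A\in\FF^{n\times n}$, $B\in\FF^{n\times m}$ and $C\in\FF^{p\times n}$. Put
$$X=(sI-A)^{-1}B,\qquad T=CX.$$
We identify the states and the outputs with the rows of $X$ and of $T$. A {\em static state feedback} $u=Fx+G\omega$ is given by constant matrices $F$ and $G$, where $G$ need not be square. It replaces $X$ and $T$ by $XV$ and $T_{F,G}=TV$, where
$$V=(I-FX)^{-1}G.$$

\begin{problem}\label{problem}
Let the outputs of $\Sigma$ be divided into $N$ blocks. Decide whether there are $F$ and $G=[G_1\ \cdots\ G_N]$ over $\FF$ such that $T_{F,G}=\diag(T_1,\dots,T_N)$ and the rows of each $T_j$ are linearly independent
\begin{enumerate}
\item over $\FF$ (we then call $\Sigma$ {\em weakly decouplable}), or
\item over $\FF(s)$ (we then call $\Sigma$ {\em strongly decouplable}).
\end{enumerate}
\end{problem}

The first version asks that each block of outputs can be steered to any value; it is the problem of Wonham and Morse. The second is the transfer matrix version for right invertible systems (compare \cite{HaHe83}). For blocks of size one both are Morgan's problem. Over $\RR$, decoupling {\em with stability} also requires the eigenvalues of $A+BF$ to have negative real parts.

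Let $\cX$ be the span of the states, and let
$$\cE=\FF^{1\times m}\oplus\cX,\qquad \cH=\FF[s]^{1\times m}\oplus\cX .$$
The identity $sX=AX+B$ gives the following fact, which we will also apply to closed-loop systems.

\begin{lemma}\label{lemstates}
$\cH$ is an $\FF[s]$-module. Its proper elements are those of $\cE$, and its strictly proper elements are those of $\cX$. In particular, every strictly proper $\FF[s]$-linear combination of states or outputs belongs to $\cX$.
\end{lemma}

\begin{lemma}\label{lemchain}
Let $\cZ_0\subseteq\cZ\subset\FF(s)^{1\times m}$ be finite dimensional spaces with $s\cZ_0\subseteq\cZ$ and $\dim\cZ/\cZ_0=q$. There are a partition $(\rho_1,\dots,\rho_q)$ and vectors $w_1,\dots,w_q$ such that the vectors $t^aw_i$, $0\le a\le\rho_i$, form a basis of $\cZ$, and those with $a\ge1$ form a basis of $\cZ_0$.
\end{lemma}
{\bf Proof.}
Let $\iota,\mu:\cZ_0\to\cZ$ be the inclusion and the multiplication by $s$. The map $\iota$ is injective, and so is $\lambda\iota-\mu$ for every $\lambda$ in the algebraic closure of $\FF$. Hence the Kronecker form \cite[Chapter XII]{Ga59} of this pencil consists of $q$ singular blocks of sizes $(\rho_i+1)\times\rho_i$. They give the required bases.
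\hfill $\Box$

\medskip

Complexity statements refer to data with integer entries. The class $\exists\RR$ consists of the problems that reduce in polynomial time to the real solvability of a system of polynomial equations with integer coefficients; it contains NP (see \cite{ScSt17}). We use a standard normal form.

\begin{lemma}\label{lemnormal}
A finite system of polynomial equations with integer coefficients can be transformed in polynomial time into a system
\begin{equation}\label{eqnormal}
R\lambda=c,\qquad \lambda_i\lambda_{d+i}=\lambda_{2d+i},\quad 1\le i\le d,
\end{equation}
in the unknowns $\lambda=(\lambda_1,\dots,\lambda_{3d})^T$, which is solvable over the same fields. The entries of $R$ and $c$ are $0$ or $\pm1$.
\end{lemma}
{\bf Proof.}
Write each equation with nonnegative coefficients on both sides, and build the coefficients from $1$ by doubling and adding. Introduce an unknown for each intermediate result in the evaluation of the two sides. This gives equations of the forms $x=0$, $x=1$, $x=y$, $x+y=z$ and $xy=z$. By adding copies of the unknowns, and products involving new unknowns, we can make each unknown occur exactly once in the product equations and at most once in each linear equation.
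\hfill $\Box$

\section{Decoupling by static state feedback}\label{secmain}

We divide the section according to what is prescribed for the closed-loop system: only its blocks, its interactor, or a diagonal interactor.

\subsection{Prescription of the block structure}

\begin{theorem}{\rm (Prescription of the block structure)}\label{theouniv}
From a finite system $\cS$ of polynomial equations with integer coefficients one can compute in polynomial time three controllable, right invertible systems $\Sigma^{(1)},\Sigma^{(2)},\Sigma^{(3)}$ with integer entries, and divisions of their outputs into blocks, with the following properties for every $\FF$.
\begin{enumerate}
\item $\Sigma^{(1)}$ is weakly decouplable over $\FF$ if and only if $\cS$ is solvable over $\FF$. Its blocks have size at most two, and $m=p+2$.
\item $\Sigma^{(2)}$ is strongly decouplable over $\FF$ if and only if $\cS$ is solvable over $\FF$. Its blocks have size at most two.
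\item If $\FF$ has characteristic zero, $\Sigma^{(3)}$ is strongly decouplable over $\FF$ if and only if $\cS$ is solvable over $\FF$. It has eight blocks.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remnil}
The proof shows that the entries of $\Sigma^{(1)}$ and $\Sigma^{(2)}$ are $0$ or $\pm1$. It also shows that, whenever one of the three systems is decouplable, the feedback can be chosen with $A+BF$ nilpotent.
\end{remark}

We first translate rank conditions into decoupling. Let $D_j\in\FF^{r\times p_j}$ and $P_j\in\FF^{h\times p_j}$ for $1\le j\le J$, with $J\ge2$. Put $D=[D_1\ \cdots\ D_J]$, $P=[P_1\ \cdots\ P_J]$ and
\begin{equation}\label{eqE}
E_j(\Lambda)=D_j+\Lambda P_j,\qquad \Lambda\in\FF^{r\times h}.
\end{equation}
For $k\ge0$ let $\ell=k+4$. We define a system $\Sigma_k$ with input vectors $u$, $\hat u$, $\bar u$, $v$, $v'$, $v''$, of sizes $r$, $h$, $k$, $\sum_jp_j$, $r$, $r$. Its state vectors are
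$$
\begin{array}{llll}
y=tv, & \eta=t\bar u, & \alpha=tv', & \beta_i=t^iv''\quad(1\le i\le \ell+1),\\
x_1=tu, & x_2=tx_1, & x_3=t(x_2+Dy), & x_i=tx_{i-1}\quad(4\le i\le\ell),\\
\xi_1=t\hat u, & \xi_2=t\xi_1, & \xi_3=t(\xi_2+Py), & \xi_i=t\xi_{i-1}\quad(4\le i\le\ell),
\end{array}
$$
and its outputs are
$$y,\qquad \hat y=\xi_2,\qquad y'=\alpha,\qquad y''=\alpha+\beta_{\ell+1}.$$
The states are linearly independent over $\FF$ and the outputs over $\FF(s)$, so $\Sigma_k$ is controllable and right invertible. We have $\xi_1=s\hat y$, $\beta_i=s^{\ell+1-i}(y''-y')$ and
\begin{equation}\label{eqxxi}
x_i=t^iu+t^{i-2}Dy,\qquad \xi_i=t^{i-2}(\hat y+Py),\qquad 3\le i\le\ell .
\end{equation}

Split $y$ and $v$ into subvectors $y_j$ and $v_j$ of size $p_j$. In the {\em fine division} the blocks are $y_1,\dots,y_J$ and the single entries of $\hat y$, $y'$ and $y''$. In the {\em coarse division} they are $(y_1,\hat y,y')$, $(y_2,y'')$, $y_3,\dots,y_J$.

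\begin{proposition}\label{propred}\
\begin{enumerate}
\item For either division, $\Sigma_k$ is strongly decouplable if and only if there is $\Lambda\in\FF^{r\times h}$ with $\sum_{j=1}^J\rank E_j(\Lambda)\le k$.
\item Let $p_j=2$ for all $j$. For the fine division, $\Sigma_0$ is weakly decouplable if and only if there is $\Lambda\in\FF^{r\times h}$ with $\rank E_j(\Lambda)\le1$ for all $j$.
\end{enumerate}
In both cases the feedback can be chosen with $A+BF$ nilpotent.
\end{proposition}
{\bf Proof.}
{\em Sufficiency.} In case 1 write $E_j(\Lambda)=\Gamma_jH_j$, where $H_j$ has full row rank $k_j=\rank E_j(\Lambda)$. Let $H_j^*$ complete $H_j$ to an invertible matrix. Choose disjoint subvectors $\eta_j=t\bar u_j$ of $\eta$ of sizes $k_j$, and set the remaining entries of $\bar u$ to zero. With new inputs $\omega_j,\omega_j^*,\hat\omega,\omega',\omega''$, define the feedback by
\begin{equation}\label{eqfb1}
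H_jv_j=\eta_j,\qquad \bar u_j=\omega_j,\qquad H_j^*v_j=\omega_j^*,
\end{equation}
\begin{equation}\label{eqfb2}
\hat u=\hat\omega,\quad u=\omega'-\Lambda\hat\omega-\sum_j\Gamma_j\omega_j,\quad v'=x_\ell+\Lambda\xi_\ell,\quad v''=\omega''-\omega'.
\end{equation}
Then $H_jy_j=t^2\omega_j$, $H_j^*y_j=t\omega_j^*$ and $\hat y=t^2\hat\omega$. By (\ref{eqxxi}),
$$v'=t^\ell u+t^{\ell-2}\Big(\Lambda\hat y+\sum_j\Gamma_jH_jy_j\Big)=t^\ell\omega'.$$
Hence $y'=t^{\ell+1}\omega'$ and $y''=t^{\ell+1}\omega''$. The system is strongly decoupled for the fine division, and therefore also for the coarse one.

In case 2 write $E_j(\Lambda)=\Gamma_jH_j$ with $H_j$ a nonzero row, and let the row $H_j^*$ be independent of $H_j$. Keep (\ref{eqfb2}) and replace (\ref{eqfb1}) by
$$H_j^*v_j=\omega_j,\qquad H_jv_j=H_j^*y_j.$$
Then $H_j^*y_j=t\omega_j$ and $H_jy_j=t^2\omega_j$, so the entries of $y_j$ are independent over $\FF$. The other outputs are as before.

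In both cases, if we use $H_j^*y_j$ and $H_jy_j$ as coordinates and list the states in the order $\eta,y,x,\xi,\alpha,\beta$, then $A+BF$ is strictly triangular.

\medskip

{\em Necessity.} Fix a decoupling feedback. From now on each input, state and output stands for its closed-loop transfer row, and $\cX$ is the span of the closed-loop states. The inputs are proper, and the identities defining $\Sigma_k$ remain valid. The outputs are nonzero. Those of each block are supported on the coordinates given by the new inputs of that block. Thus a linear combination of outputs has order at least $a$ if and only if its part in each block does.

We begin with the degree count. Since $y''-y'=t^{\ell+1}v''$ and corresponding entries of $y'$ and $y''$ lie in different blocks, $\ord y'\ge\ell+1$. By Lemma \ref{lemstates}, the $r\ell$ entries of $sy',\dots,s^\ell y'$ belong to $\cX$. Let $\cN_0$ be the span of the entries of $y$, $\alpha$, the $\xi_i$ and the $\beta_i$. Let $\cN\subseteq\cX$ be spanned by $\cN_0$ and those $r\ell$ entries.

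These entries are independent modulo $\cN_0$. Indeed, a dependence has the form
$$(f+a-b)y'+by''+\theta y+\hat\theta\hat y=0,$$
where $f\in s\FF[s]^{1\times r}$ collects their coefficients, $a$ is constant, and $b,\theta,\hat\theta$ are rational rows. In case 1 all the outputs are independent over $\FF(s)$. In case 2 each entry of $y'$ and $y''$ is alone in its block. Either way $b=0$ and $f+a=0$, so $f=0$. As $\cX/\cN_0$ is spanned by the $r\ell+k$ entries of the $x_i$ and $\eta$, we conclude that
\begin{equation}\label{eqcount}
\dim\cX/\cN\le k.
\end{equation}

For $4\le\rho\le\ell+1$ let $\cN_\rho$ be spanned by $\cN$ and the entries of the $x_i$ with $i\ge\rho$. These are $k+2$ nested spaces between $\cN$ and $\cX$. By (\ref{eqcount}), $\cN_\rho=\cN_{\rho+1}$ for some $4\le\rho\le\ell$. Hence
$$\sum_{i=\rho}^{\ell}M_ix_i+Ky+\sum_{i=1}^\ell\Lambda_i\xi_i+\Theta'y'+\Theta''y''=0,\qquad M_\rho=I_r,$$
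for some constant matrices $M_i,K,\Lambda_i$ and polynomial matrices $\Theta',\Theta''$. Substituting (\ref{eqxxi}) and using that $u$ is proper, we get
\begin{equation}\label{eqkey}
\ord\big(\Theta y+\hat\Theta\hat y+\Theta'y'+\Theta''y''\big)\ge\rho,
\end{equation}
where
$$\Theta=K+\sum_{i=3}^\ell t^{i-2}\Lambda_iP+\sum_{i=\rho}^\ell t^{i-2}M_iD,\qquad \hat\Theta=\sum_{i=1}^\ell t^{i-2}\Lambda_i .$$
Put $\Lambda=\Lambda_\rho$. The coefficient of $t^{\rho-2}$ in $\Theta$ is $[E_1(\Lambda)\ \cdots\ E_J(\Lambda)]$. We now separate the two cases.

\begin{itemize}
\item {\em Case 1.} Multiply the expression in (\ref{eqkey}) by $s^{\rho-1}$ and take its part in the block containing $y_j$. The result is strictly proper. It remains so when we delete the terms in which an output is multiplied by a negative power of $s$. We obtain a vector $z_j$ of strictly proper $\FF[s]$-linear combinations of the outputs of that block, in which the coefficient of $sy_j$ is $E_j(\Lambda)$. By Lemma \ref{lemstates}, the entries of $z_j$ lie in $\cX$.

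The outputs are independent over $\FF(s)$. So taking the coefficient of $sy$ is a well defined linear map on the space of $\FF[s,s^{-1}]$-linear combinations of outputs. This map vanishes on $\cN$, and it sends the entries of $z_j$ to the rows of $[0\ \cdots\ E_j(\Lambda)\ \cdots\ 0]$. Therefore
$$\sum_j\rank E_j(\Lambda)\le\dim\cX/\cN\le k.$$

\item {\em Case 2.} Now $\rho=\ell=4$ and $\cX=\cN$. Every element of $\cX$ can be written as
\begin{equation}\label{eqelem}
ay+\sum_{i=1}^4\mu_i\xi_i+\theta'y'+\theta''y'',
\end{equation}
with constant rows $a,\mu_i$ and polynomial rows $\theta',\theta''$. Its part in the block of the entry $\hat y_l$ is $\big(\sum_{i=1}^4\mu_{il}t^{i-2}\big)\hat y_l$. Hence $s^2\hat y_l\notin\cX$. As $\hat y=t^2\hat u$, Lemma \ref{lemstates} gives $\ord\hat y_l=2$ for every $l$. The parts of (\ref{eqkey}) in these blocks then yield $\Lambda_1=\Lambda_2=\Lambda_3=0$. Writing $K=[K_1\ \cdots\ K_J]$, we are left with
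\begin{equation}\label{eqweak}
\ord\big(K_jy_j+t^2E_j(\Lambda)y_j\big)\ge4,\qquad 1\le j\le J.
\end{equation}

Let $\cY_j$ be the span of the two entries of $y_j$. If (\ref{eqelem}) is supported on the coordinates of the block $y_j$, then all the $\mu_i$ vanish, and the element lies in $\cY_j$. So, if $0\ne f\in\cY_j$ has order $e$, Lemma \ref{lemstates} shows that the independent vectors $f,sf,\dots,s^{e-1}f$ lie in $\cY_j$. It follows that $e\le2$ and that $\ord y_j=1$.

By (\ref{eqweak}), $\ord(K_jy_j)\ge3$, and hence $K_jy_j=0$. Then (\ref{eqweak}) says that $E_j(\Lambda)$ annihilates the nonzero matrix $(sy_j)(\infty)$. Thus $\rank E_j(\Lambda)\le1$.
\hfill $\Box$
\end{itemize}

It remains to express equations by rank conditions. For general affine families of matrices this is well known (see \cite{BuFrSh99}), but we need families of the special form (\ref{eqE}).

\medskip

\noindent{\bf Proof of Theorem \ref{theouniv}.}
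By Lemma \ref{lemnormal} we may assume that $\cS$ is (\ref{eqnormal}). Let $r=2$ and let $e_1,e_2$ be the unit vectors of $\FF^2$. Let the unknown matrix $\Lambda$ have columns $a_1,\dots,a_{3d},a_1',\dots,a_{3d}'$. Consider the $2\times2$ matrices
\begin{equation}\label{eqlin}
[a_i\ \ e_1],\quad [a_i'\ \ e_2],\quad [a_i+a_i'\ \ \ e_1+e_2],\quad \Big[\sum_gR_{lg}a_g-c_le_1\ \ \ e_2\Big],
\end{equation}
for $1\le i\le 3d$ and every row $l$ of $R$, and
\begin{equation}\label{eqprod}
[e_1+a_i'\ \ \ a_{d+i}+a_{2d+i}'],\qquad 1\le i\le d.
\end{equation}
All of them have the form (\ref{eqE}). The matrices (\ref{eqlin}) are nonzero. They are all singular if and only if $a_i=\lambda_ie_1$ and $a_i'=\lambda_ie_2$ for some $\lambda$ with $R\lambda=c$. In that case (\ref{eqprod}) becomes
$$\begin{bmatrix}1&\lambda_{d+i}\\ \lambda_i&\lambda_{2d+i}\end{bmatrix},$$
which is nonzero, and is singular exactly when $\lambda_i\lambda_{d+i}=\lambda_{2d+i}$. By part 2 of Proposition \ref{propred}, the corresponding system $\Sigma_0$ serves as $\Sigma^{(1)}$. It has $m-p=r=2$.

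For $\Sigma^{(2)}$, list each matrix (\ref{eqlin}) $d+1$ times and each matrix (\ref{eqprod}) once, and let $k=J$ be the length of the list. If some matrix (\ref{eqlin}) is nonsingular, the sum of the ranks is at least $(J-d)+(d+1)>k$. Otherwise all the listed matrices are nonzero. So the sum is at most $k$ if and only if all of them are singular, and part 1 of Proposition \ref{propred} applies with the fine division.

For $\Sigma^{(3)}$ we may assume that $R\lambda=c$ is consistent over $\QQ$; if not, replace $\cS$ by $\lambda_1=0$, $\lambda_3=1$, $\lambda_1\lambda_2=\lambda_3$. Let $\Lambda=[\Lambda_{ij}]_{i,j=1,2}$ have square blocks of order $3d$. Let $\Delta=\diag(1,\dots,3d)$, let $\mathbf 1$ be the column of ones, and put
$$Z=\begin{bmatrix}I_d&0\\0&0\end{bmatrix}+\begin{bmatrix}0&I_d&0\\I_d&0&I_d\end{bmatrix}\Lambda_{11}\begin{bmatrix}I_d&0\\0&I_d\\0&I_d\end{bmatrix}.$$
Denote by $I_d+Y$ the leading $d\times d$ block of $Z$, and consider the eight matrices
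$$\Lambda_{12},\quad\Lambda_{21},\quad [I\ \ I]\Lambda\begin{bmatrix}I\\-I\end{bmatrix},\quad [I\ \ \Delta]\Lambda\begin{bmatrix}\Delta\\-I\end{bmatrix},\quad R\Lambda_{11}\mathbf 1-c,\quad Y,\quad Y,\quad Z.$$
Since $\rank Z\ge d-\rank Y$, their ranks add up to at most $d$ if and only if the first seven vanish and $\rank Z=d$. The first five vanish if and only if $\Lambda=\diag(\Lambda_{11},\Lambda_{11})$ with $\Lambda_{11}=\diag(\lambda_1,\dots,\lambda_{3d})$ and $R\lambda=c$. Then $Y=0$, and $\rank Z=d$ is equivalent to the product equations in (\ref{eqnormal}).

Each of the eight matrices can be written as $Q(D_0+\Lambda P_0)$ with $Q,D_0,P_0$ over $\QQ$. If the columns of $Q_0$ are a basis of $\ker Q$, then
$$\rank[D_0+\Lambda P_0\ \ \ Q_0]=\rank Q(D_0+\Lambda P_0)+\rank Q_0 .$$
After clearing denominators, the matrix on the left has the form (\ref{eqE}) with integer data. Let $k$ be $d$ plus the sum of the eight numbers $\rank Q_0$. By part 1 of Proposition \ref{propred}, $\Sigma_k$ with the coarse division serves as $\Sigma^{(3)}$. All three constructions take polynomial time.
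\hfill $\Box$

\medskip

The next example uses the polynomial $s^2+1$, as does the example in \cite{AmBaMaRoII}.

\begin{example}\label{exfield}
Let $\Lambda=[a\ \ a']\in\FF^{2\times2}$, and let $E_1,\dots,E_4$ be
$$[a\ \ e_1],\qquad[a'\ \ e_2],\qquad[a+a'\ \ \ e_1+e_2],\qquad[a+e_2\ \ \ a'-e_1].$$
The first three are nonzero. They are singular if and only if $\Lambda=\lambda I$, and then $\det E_4=\lambda^2+1$. If $E_4=0$, then $E_1$ and $E_2$ are nonsingular; so the ranks add up to at most $4$ only if all of them are $1$.

Hence $\Sigma_0$, with $36$ states, $16$ inputs and $14$ outputs, is weakly decouplable over $\CC$ but not over $\RR$. Likewise $\Sigma_4$, with $64$ states, $20$ inputs and $14$ outputs, is strongly decouplable over $\CC$ but not over $\RR$.
\end{example}

Ranks, minimal indices, zero orders and essential orders do not change when the field is extended. Therefore no condition expressed in terms of them characterizes either version of Problem \ref{problem}. The same holds for conditions requiring the existence of lists of integers constrained only by such invariants.

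\begin{corollary}{\rm (Complexity of block decoupling)}\label{corcomplete}
Each version of Problem \ref{problem} over $\FF$ is polynomial-time equivalent to the solvability over $\FF$ of systems of polynomial equations with integer coefficients, even for blocks of size at most two. In particular, over $\QQ$ it is equivalent to Hilbert's tenth problem for $\QQ$. Over $\RR$ it is $\exists\RR$-complete, with or without stability.
\end{corollary}
{\bf Proof.}
Theorem \ref{theouniv} gives one reduction. For the problem with stability, replace $A$ by $A-I$. This replaces $T_{F,G}(s)$ by $T_{F,G}(s+1)$, so decouplability is unchanged. By Remark \ref{remnil}, if decoupling is possible then it is possible with all the closed-loop eigenvalues equal to $-1$.

Conversely, only the column space of $G_j$ matters, so we may take $G_j\in\FF^{m\times m}$. Let $A_F=A+BF$, and let $C_j$ consist of the rows of $C$ in the $j$-th block. The matrix $T_{F,G}$ is block diagonal if and only if $C_iA_F^aBG_j=0$ for $i\ne j$ and $0\le a<n$. The rows of $T_j$ are independent over $\FF$ if and only if $C_j[BG_j\ \cdots\ A_F^{n-1}BG_j]$ has a right inverse. They are independent over $\FF(s)$ if and only if there are $s_0\in\FF$ and $Y\in\FF^{n\times n}$ such that $(s_0I-A_F)Y=I$ and $C_jYBG_j$ has a right inverse. By Lyapunov's theorem, a real $A_F$ is stable if and only if $A_F^TQQ^T+QQ^TA_F=-I$ for some real $Q$. With new unknowns for the right inverses and the intermediate products, these conditions form a system of equations of polynomial size.
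\hfill $\Box$

\subsection{Prescription of the interactor}

We show next that the dependence on the field disappears once the structure at infinity of the blocks is fixed. From now on $q=m-p\ge0$.

Let $\Xi\in\FF[s]^{p\times p}$ be nonsingular with $\Xi^{-1}$ strictly proper. We call $\Xi$ {\em assignable} if $\Xi T_{F,G}$ is biproper for some $F$ and some $G\in\FF^{m\times p}$. Every nonsingular strictly proper matrix becomes biproper when multiplied on the left by a suitable polynomial matrix, its {\em interactor} \cite{WoFa76}. In a strongly decoupled system we can delete columns of $G$ so that each $T_j$ is square and nonsingular. Thus some block diagonal $\Xi$ is assignable. The converse follows from the last assertion of Theorem \ref{theointer}.

Let $b_1,\dots,b_p$ be the rows of $\Xi T$, and put
$$\cL=\cO^{1\times m},\qquad\cL'=\cL+\langle b_1,\dots,b_p\rangle,\qquad\cM=\cL'/\cL,$$
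$$\cE'=\cH\cap\cL',\qquad\cX'=\cH\cap t\cL',\qquad S_k=\{w\in\cL' : t^kw\in\cH\},\quad k\ge0.$$
The module $\cL'$ is free of rank $m$, and $\cM$ has finite dimension. Since $\cH+t\cL=\FF(s)^{1\times m}$, Lemma \ref{lemstates} shows that the inclusions induce isomorphisms
\begin{equation}\label{eqiso}
\cE'/\cE\cong\cM,\qquad\cX'/\cX\cong t\cL'/t\cL,\qquad\cE'/\cX'\cong\cL'/t\cL'.
\end{equation}
Moreover $S_0=\cE'$ and $S_{k+1}+tS_{k+1}\subseteq S_k$. If $0\ne w\in S_k$, then $tw,\dots,t^kw$ are independent elements of $\cX'$, so $k\le\dim\cX'$.

\begin{theorem}{\rm (Prescription of the interactor)}\label{theointer}
The matrix $\Xi$ is assignable if and only if there are a partition $(\rho_1,\dots,\rho_q)$ and vectors $w_i\in S_{\rho_i}$ such that
\begin{equation}\label{eqa}
w_1,\dots,w_q,b_1,\dots,b_p\ \mbox{ form a basis of }\ \cL'/t\cL',
\end{equation}
\begin{equation}\label{eqb}
\mbox{the vectors }\ t^aw_i,\quad 0\le a<\rho_i,\quad 1\le i\le q,\ \mbox{ span }\ \cM .
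\end{equation}
In that case there is a feedback with $T_{F,G}=\Xi^{-1}$.
\end{theorem}

\begin{remark}\label{remfield}\
\begin{enumerate}
\item For a fixed partition, (\ref{eqa}) and (\ref{eqb}) define a Zariski open subset of the vector space $S_{\rho_1}\times\dots\times S_{\rho_q}$. The space and the subset are defined over $\FF$, and $\FF$ is infinite. Hence, if $\Xi$ is assignable over an extension of $\FF$, it is assignable over $\FF$.
\item Condition (\ref{eqb}) says that $q$ chains of integrators absorb the extra states that a dynamic compensator would need. This idea underlies \cite{DeLaMa85, DeLaMa88, Ku17}.
\end{enumerate}
\end{remark}

\noindent{\bf Proof of Theorem \ref{theointer}.}
Assume that $\Xi TV$ is biproper. Then $\rank G=p$. Take an invertible $U_0$ with $U_0G=\left[\begin{smallmatrix}I_p\\0\end{smallmatrix}\right]$ and write
$$U_0(I-FX)=\begin{bmatrix}W'\\W\end{bmatrix},\qquad\mbox{so that}\quad W'V=I_p,\quad WV=0.$$
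This matrix is biproper and its rows lie in $\cE$. By induction on the degree of the polynomial part, every element of $\cH$ can be written uniquely as $x+\pi'W'+\pi W$, with $x\in\cX$ and polynomial rows $\pi',\pi$. Its product with $V$ is $xV+\pi'$. As $\cL'V\subseteq\cO^{1\times p}$, the row $\pi'$ is constant for elements of $\cE'$ and zero for elements of $\cX'$. Hence
$$\cX'=\cX\oplus\cZ_0,\qquad\cE'=\cX\oplus\FF^{1\times p}W'\oplus\cZ,$$
where $\cZ_0$ and $\cZ$ are the intersections of $\FF[s]^{1\times q}W$ with $\cX'$ and $\cE'$. We have $s\cZ_0\subseteq\cZ$, and $\dim\cZ/\cZ_0=q$ by (\ref{eqiso}). Take $\rho_i$ and $w_i$ from Lemma \ref{lemchain}; then $w_i\in S_{\rho_i}$. By (\ref{eqiso}), $\cZ_0$ maps onto $t\cL'/t\cL$, and multiplying by $s$ we obtain (\ref{eqb}). The rows $\pi'$ of $b_1,\dots,b_p$ form the invertible matrix $(\Xi TV)(\infty)$, which gives (\ref{eqa}).

Conversely, assume (\ref{eqa}) and (\ref{eqb}). Let $\cZ\subseteq\cE'$ be spanned by the vectors $t^aw_i$, $0\le a\le\rho_i$. By (\ref{eqb}) and (\ref{eqiso}), $\cE'=\cE+\cZ$ and $\cX'\subseteq\cX+\cZ$. So $\cX+\cZ$ is spanned by $\cX'$ and the $w_i$, and by (\ref{eqa}) the $b_j$ form a basis of $\cE'/(\cX+\cZ)$.

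Choose a matrix $W'$ with $p$ rows in $\cE$ such that the rows of $\Xi T-W'$ lie in $\cZ$. The surjection $\cE/\cX\to\cE'/(\cX+\cZ)$ has a kernel of dimension $q$. A basis of it is represented by elements of $\cE\cap\cZ$, which we take as the rows of $W$. The rows of $W'$ and $W$ form a basis of $\cE/\cX$, so
$$\begin{bmatrix}W'\\W\end{bmatrix}=U_0(I-FX)$$
for some constant $F$ and invertible constant $U_0$. With $G=U_0^{-1}\left[\begin{smallmatrix}I_p\\0\end{smallmatrix}\right]$ we get $W'V=I_p$ and $WV=0$. The matrix $W$ has rank $q$ and its rows are $\FF(s)$-linear combinations of $w_1,\dots,w_q$. Hence $\cZ V=0$, and $\Xi TV=W'V=I_p$.
\hfill $\Box$

\subsection{Prescription of a diagonal interactor}

Let $\Xi=\diag(s^{\nu_1},\dots,s^{\nu_p})$ with $\nu_j\ge1$. The generators $b_j$ of $\cM$ now satisfy
\begin{equation}\label{eqgen}
b_j\in S_{\nu_j},\qquad t^{\nu_j}b_j=0\ \mbox{ in }\cM .
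\end{equation}
This allows us to eliminate the vectors $w_i$ from Theorem \ref{theointer}. In this subsection $\langle\,\cdot\,\rangle$ is taken in $\cM$ or in one of its quotients. The {\em length} of an element $w$ is $\dim\langle w\rangle$, that is, the least $e$ with $t^ew=0$.

For $1\le i\le q$ let $\tau_i$ be the largest $k$ such that the image of $S_k$ in $\cL'/(t\cL'+\sum_j\FF b_j)$ has dimension at least $i$. For a partition $\rho=(\rho_1,\dots,\rho_q)$ put
$$\delta_r(\rho)=\min\{\dim\cM/\langle w_1,\dots,w_r\rangle : w_i\in S_{\rho_i}\},\qquad 0\le r\le q.$$
By the next lemma, to compute $\delta_r(\rho)$ it is enough to let each $w_i$ run over a fixed spanning set of $S_{\rho_i}$.

\begin{lemma}\label{lemreplace}
If $\Gamma$ is a nonempty set and $w_1\in\langle\Gamma\rangle$, then there is $\gamma\in\Gamma$ with $\dim\langle\gamma,w_2,\dots,w_r\rangle\ge\dim\langle w_1,\dots,w_r\rangle$.
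\end{lemma}
{\bf Proof.}
Work modulo $\langle w_2,\dots,w_r\rangle$. The length of an $\cO$-linear combination does not exceed the largest length of its terms.
\hfill $\Box$

\begin{theorem}{\rm (Prescription of a diagonal interactor)}\label{theoorders}
There is a feedback with $T_{F,G}=\diag(t^{\nu_1},\dots,t^{\nu_p})$ if and only if
\begin{equation}\label{eqindep}
b_1,\dots,b_p\ \mbox{ are linearly independent modulo }\ t\cL'
\end{equation}
and there is a partition $\rho=(\rho_1,\dots,\rho_q)$ such that
\begin{equation}\label{eqtau}
\rho_i\le\tau_i,\qquad1\le i\le q,
\end{equation}
\begin{equation}\label{eqmaj}
\delta_r(\rho)\le\sum_{i=r+1}^q\rho_i,\qquad0\le r\le q.
\end{equation}
\end{theorem}
{\bf Proof.}
We use repeatedly that finitely many nonempty Zariski open subsets of a vector space over $\FF$ have a common point. By Theorem \ref{theointer}, it is therefore enough to determine, for fixed $\rho$, when (\ref{eqa}) and (\ref{eqb}) can be satisfied separately.

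Since $w_1,\dots,w_i\in S_{\rho_i}$, condition (\ref{eqa}) implies (\ref{eqindep}) and (\ref{eqtau}). Conversely, these two conditions allow us to choose $w_1,\dots,w_q$ successively so that (\ref{eqa}) holds.

Condition (\ref{eqb}) implies
\begin{equation}\label{eqgood}
\dim\cM/\langle w_1,\dots,w_r\rangle\le\sum_{i>r}\rho_i,\qquad0\le r\le q,
\end{equation}
and hence (\ref{eqmaj}). Conversely, assume (\ref{eqmaj}). Each inequality in (\ref{eqgood}) defines a nonempty open set, so all of them hold for some $w_i\in S_{\rho_i}$. For such vectors put
$$d_i=\dim\langle w_1,\dots,w_i\rangle/\langle w_1,\dots,w_{i-1}\rangle .$$
We obtain (\ref{eqb}) in two steps.

\medskip

{\em Step 1. We can satisfy (\ref{eqgood}) with $w_i\in S_{\max\{\rho_i,d_i\}}$ for all $i$.}
Suppose this has been achieved for the indices smaller than $i$, and that $d_i>\rho_i$. Work in $\cM'=\cM/\langle w_1,\dots,w_{i-1}\rangle$. The largest length $e$ in $\cM'$ is attained by one of the generators $b_j$, which we call $b$. By (\ref{eqgen}), $\nu_j\ge e\ge d_i$, so $b\in S_e\subseteq S_{\rho_i}$. As $b$ has maximal length, $\cM'=\langle b\rangle\oplus\cM''$ for some submodule $\cM''$.

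Fix $r\ge i$. Among $w_i,\dots,w_r$ choose one whose component in $\langle b\rangle$ has maximal length. Subtracting multiples of it from the others, we obtain $r-i$ elements of $\cM''\cap\langle w_i,\dots,w_r\rangle$. The module $\cK$ that they generate satisfies
$$\dim\langle w_i,\dots,w_r\rangle\le e+\dim\cK=\dim(\langle b\rangle+\cK).$$
By repeated use of Lemma \ref{lemreplace}, $b$ and some $r-i$ of the vectors $w_i,\dots,w_r$ generate a module of at least this dimension. Taken in their original order, these vectors lie in $S_{\rho_{i+1}},\dots,S_{\rho_r}$. So, once $w_i$ is replaced by $b$, the $r$-th inequality of (\ref{eqgood}) holds for some choice of $w_{i+1},\dots,w_q$. By openness, one choice works for all $r\ge i$. The new value of $d_i$ is $e$, and $b\in S_e$, as required.

\medskip

{\em Step 2.} Let $d=(d_1,\dots,d_q)$ be a sequence of nonnegative integers. We say that generators $v_1,\dots,v_q$ of a module of dimension $\sum_id_i$ have {\em type} $d$ if, for some ordering, each $t^{d_i}v_i$ lies in the module generated by the preceding generators. The vectors $t^av_i$, $0\le a<d_i$, then form a basis. We prove the following claim, which is in the spirit of Rosenbrock's theorem \cite{Ro70}.

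\smallskip

{\em If $v_1,\dots,v_q$ have type $d$ and $\sum_{i>r}d_i\le\sum_{i>r}\rho_i$ for $0\le r\le q$, there are polynomials $f_{gh}\in\FF[t]$ with $\deg f_{gh}\le\max\{\rho_h,d_h\}-\rho_g$ such that the vectors $t^a\sum_hf_{gh}v_h$, $0\le a<\rho_g$, $1\le g\le q$, span the module.}

\smallskip

Here a negative bound means that $f_{gh}=0$. The claim applies to the vectors of Step 1, and then the vectors $\sum_hf_{gh}w_h\in S_{\rho_g}$ satisfy (\ref{eqb}).

For a given $d$, it suffices to prove the claim for the standard generators $\epsilon_h$ of $\cM_d=\bigoplus_h\cO/t^{d_h}\cO$. Indeed, let $\sigma(h)$ be the position of $v_h$ in the ordering, and put $v_h(z)=z^{\sigma(h)}v_h$ for $0\ne z\in\FF$. In the basis $t^av_h(z)$, $0\le a<d_h$, the matrix of $t$ and the coordinates of the $v_h(z)$ are polynomials in $z$. At $z=0$ they are those of $t$ and of the $\epsilon_h$ in $\cM_d$. So polynomials $f_{gh}$ that work for the $\epsilon_h$ also work for the $v_h(z)$ for some $z\neq0$.

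We now use induction on the largest index $l$ with $d_l\ne\rho_l$, taking $l=0$ if there is none. If $d_h\le\rho_h$ for all $h$, let $[f_{gh}]$ be the identity. Otherwise let $i$ be the largest index with $d_i>\rho_i$. The hypothesis gives $d_l<\rho_l$, so $i<l$ and $d_i>\rho_l$. Define
$$v_l=\epsilon_l+t^{d_i-\rho_l}\epsilon_i,\qquad d_l'=\rho_l,\qquad d_i'=d_i+d_l-\rho_l,$$
with $v_h=\epsilon_h$ for $h\ne l$ and $d_h'=d_h$ for $h\ne i,l$. Since $t^{d_l'}v_l=0$ and $t^{d_i'}v_i=t^{d_l}v_l$, these generators of $\cM_d$ have type $d'$. The sequence $d'$ satisfies the hypothesis, because the sums with $r<i$ are unchanged and $d_h'\le\rho_h$ for $h>i$. Also $d'_h=\rho_h$ for $h\ge l$. By induction, the claim holds for the $v_h$ with some polynomials $f_{gh}$.

In $\sum_hf_{gh}v_h$ the coefficient of $\epsilon_i$ is $f_{gi}+t^{d_i-\rho_l}f_{gl}$, which has degree at most $d_i-\rho_g$. For $h\ne i$ the coefficient of $\epsilon_h$ is $f_{gh}$, and $\max\{\rho_h,d_h'\}=\max\{\rho_h,d_h\}$. This proves the claim for $d$.
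\hfill $\Box$

\begin{corollary}{\rm (Blocks of size one)}\label{cormorgan}
If Morgan's problem for a system over $\FF$ is solvable over an extension of $\FF$, then it is solvable over $\FF$. For each fixed value of $m-p$, its solvability over $\RR$ for systems with integer entries can be decided in deterministic polynomial time.
\end{corollary}
{\bf Proof.}
The problem is solvable if and only if $\diag(s^{\nu_1},\dots,s^{\nu_p})$ is assignable for some list $\nu$. So the first assertion follows from Remark \ref{remfield}.

For the second, we bound the number of lists to be tested. Suppose that $T_{F,G}=\diag(t^{\nu_j})$. By Lemma \ref{lemstates}, the span of the closed-loop states contains $t^a$ times the $j$-th unit row for $1\le a\le\nu_j$. Hence $\sum_j\nu_j\le n$.

Condition (\ref{eqindep}) means that the $b_j$ extend to an $\cO$-basis of $\cL'$. Equivalently, $TV=\diag(t^{\nu_j})$ for some proper matrix $V$. Read column by column, this says that $\nu_j\ge\varepsilon_j$ for all $j$, where $\varepsilon_j$ is the least integer such that $Tv_j^0=t^{\varepsilon_j}e_j$ has a proper solution $v_j^0$, and $e_j$ is the $j$-th unit column. The $\varepsilon_j$ are the essential orders of \cite{CoDeDiLaMa86}. They are found by testing (\ref{eqindep}) for the lists $(n,\dots,n,a,n,\dots,n)$ with $1\le a\le n$. If (\ref{eqindep}) fails for $(n,\dots,n)$, the problem has no solution.

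Let $v_1,\dots,v_p$ be the columns of $V$ for a feedback with $TV=\diag(t^{\nu_j})$. Their values at $\infty$ are the columns of $G$, so they are independent. If $\nu_j>\varepsilon_j$, then $v_j-t^{\nu_j-\varepsilon_j}v_j^0$ is a proper vector of $\ker T$ with the same value at $\infty$ as $v_j$. The proper vectors of $\ker T$ form a free $\cO$-module of rank $q$. Thus $\nu_j>\varepsilon_j$ for at most $q$ indices, and at most $(pn+1)^q$ lists remain.

For each list, $\cE'$ is spanned by $\cE$ and the vectors $t^ab_j$, $0\le a\le\nu_j$, and $\cX'$ is spanned by $\cX$ and those with $a\ge1$. So $\dim\cX'\le2n$, and at most $(2n+1)^q$ partitions satisfy (\ref{eqtau}). The spaces $S_k=\{w\in\cE':t^kw\in\cE'\}$, the numbers $\tau_i$ and the action of $t$ on $\cM$ are obtained from linear systems over $\QQ$ of polynomial size. By Lemma \ref{lemreplace}, each $\delta_r(\rho)$ requires at most $(2n+m)^q$ rank computations. Theorem \ref{theoorders} then decides the question.
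\hfill $\Box$

\section{Conclusions}

We have determined the complexity of block decoupling by static state feedback, both in the formulation of Wonham and Morse and in the transfer matrix formulation. Each is equivalent to the solvability of polynomial equations over the ground field (Corollary \ref{corcomplete}). Neither admits a criterion that is insensitive to field extensions (Example \ref{exfield}). Blocks of size two suffice for these conclusions. For blocks of size one there is a criterion of majorization type (Theorem \ref{theoorders}) and the field plays no role. With two redundant inputs, the problem of Wonham and Morse over $\RR$ is thus polynomial for blocks of size one and $\exists\RR$-complete for blocks of size at most two.

We have not determined the least number of blocks for which the equivalence holds. In characteristic zero, eight suffice for the transfer matrix formulation. For the formulation of Wonham and Morse our construction uses an unbounded number.

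\begin{thebibliography}{99}

\bibitem{AhChNaTa26}
{\sc Ahmadi, A.~A., Chaudhry, A., Narang, I., and Tang, Y.} Complexity of output feedback stabilization. arXiv:2609.20636 (2026).

\bibitem{AmBaMaRoII}
{\sc Amparan, A., Baraga\~na, I., Marcaida, S., and Roca, A.} Row or column completion of polynomial matrices of given degree II. arXiv preprint (November 2023).

\bibitem{BuFrSh99}
{\sc Buss, J.~F., Frandsen, G.~S., and Shallit, J.~O.} The computational complexity of some problems of linear algebra. {\em J. Comput. System Sci. 58} (1999), 572--596.

\bibitem{CoDeDiLaMa86}
{\sc Commault, C., Descusse, J., Dion, J.~M., Lafay, J.~F., and Malabre, M.} New decoupling invariants: the essential orders. {\em Internat. J. Control 44} (1986), 689--700.

\bibitem{DeLaMa83}
{\sc Descusse, J., Lafay, J.~F., and Malabre, M.} On the structure at infinity of linear block-decouplable systems: the general case. {\em IEEE Trans. Automat. Control 28} (1983), 1115--1118.

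\bibitem{DeLaMa85}
{\sc Descusse, J., Lafay, J.~F., and Malabre, M.} Solution of the static-state feedback decoupling problem for linear systems with two outputs. {\em IEEE Trans. Automat. Control 30} (1985), 914--918.

\bibitem{DeLaMa88}
{\sc Descusse, J., Lafay, J.~F., and Malabre, M.} Solution to Morgan's problem. {\em IEEE Trans. Automat. Control 33} (1988), 732--739.

\bibitem{FaWo67}
{\sc Falb, P.~L., and Wolovich, W.~A.} Decoupling in the design and synthesis of multivariable control systems. {\em IEEE Trans. Automat. Control 12} (1967), 651--659.

\bibitem{Ga59}
{\sc Gantmacher, F.~R.} {\em The Theory of Matrices}, vol.~2. Chelsea, New York, 1959.

\bibitem{HaHe83}
{\sc Hautus, M.~L.~J., and Heymann, M.} Linear feedback decoupling: transfer function analysis. {\em IEEE Trans. Automat. Control 28} (1983), 823--832.

\bibitem{HeLa93}
{\sc Herrera, A.~N., and Lafay, J.~F.} New results about Morgan's problem. {\em IEEE Trans. Automat. Control 38} (1993), 1834--1838.

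\bibitem{Ku17}
{\sc Ku\v cera, V.} Diagonal decoupling of linear systems by static-state feedback. {\em IEEE Trans. Automat. Control 62} (2017).

\bibitem{Ku19}
{\sc Ku\v cera, V.} Block decoupling of linear systems by static-state feedback. {\em IEEE Trans. Automat. Control 64} (2019).

\bibitem{Ku21}
{\sc Ku\v cera, V.} Decoupling with stability of linear systems by static-state feedback. {\em IEEE Trans. Automat. Control 66} (2021).

\bibitem{Li26}
{\sc Liu, Z.} Computational complexity of static output feedback stabilization. arXiv:2610.00390 (2026).

\bibitem{Lo26}
{\sc L\"ofberg, J.} Static output-feedback stabilization is NP-hard. arXiv:2609.16886 (2026).

\bibitem{LoMoZaZa98}
{\sc Loiseau, J.~J., Mondi\'e, S., Zaballa, I., and Zagalak, P.} Assigning the Kronecker invariants of a matrix pencil by row or column completions. {\em Linear Algebra Appl. 278} (1998), 327--336.

\bibitem{Mo64}
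{\sc Morgan, B.~S., Jr.} The synthesis of linear multivariable systems by state-variable feedback. {\em IEEE Trans. Automat. Control 9} (1964), 405--411.

\bibitem{MoWo71}
{\sc Morse, A.~S., and Wonham, W.~M.} Status of noninteracting control. {\em IEEE Trans. Automat. Control 16} (1971), 568--581.

\bibitem{Ro70}
{\sc Rosenbrock, H.~H.} {\em State-Space and Multivariable Theory}. Nelson, London, 1970.

\bibitem{ScSt17}
{\sc Schaefer, M., and \v Stefankovi\v c, D.} Fixed points, Nash equilibria, and the existential theory of the reals. {\em Theory Comput. Syst. 60} (2017), 172--193.

\bibitem{Va24}
{\sc Vafiadis, D.} A matrix pencil approach to the Morgan's problem. arXiv:2401.07157 (2024).

\bibitem{WoFa76}
{\sc Wolovich, W.~A., and Falb, P.~L.} Invariants and canonical forms under dynamic compensation. {\em SIAM J. Control Optim. 14} (1976), 996--1008.

\bibitem{Wo79}
{\sc Wonham, W.~M.} {\em Linear Multivariable Control: A Geometric Approach}, 2nd ed. Springer, New York, 1979.

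\bibitem{WoMo70}
{\sc Wonham, W.~M., and Morse, A.~S.} Decoupling and pole assignment in linear multivariable systems: a geometric approach. {\em SIAM J. Control 8} (1970), 1--18.

\bibitem{Xi22}
{\sc Xiao, Q.} Solution to Morgan problem. arXiv:2201.02908 (2022).

\bibitem{ZaLaLo93}
{\sc Zagalak, P., Lafay, J.~F., and Loiseau, J.~J.} An approach to the Morgan problem. {\em Kybernetika 29} (1993), 423--430.

\end{thebibliography}
\end{document}
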